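\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\bbbb}{\mathbb B}
\newcommand{\bbbs}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}

\title[Finite distortion mappings between manifolds]{When finite distortion mappings between manifolds are continuous}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\begin{abstract}
Let $N$ be a compact, connected, oriented Riemannian $n$-manifold. We determine all rearrangement invariant conditions on the derivative that force mappings of finite distortion into $N$ to be continuous. There are exactly two answers, according to whether or not the universal cover of $N$ is a rational homology sphere. In particular, we settle the Orlicz-Sobolev case for every Young function and every $N$, closing a gap left by Goldstein and Haj\l{}asz. The main new tool is that, for $n\geq 3$, every map of positive degree between closed oriented $n$-manifolds is homotopic to a smooth map with almost everywhere positive Jacobian.
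\end{abstract}

\maketitle

\section{Introduction}

For $n\geq 2$, a Sobolev mapping of class $W^{1,n}$ on a domain in $\R^n$ need not be continuous. A sign condition on the Jacobian changes this. A mapping $f\in W^{1,1}_\loc$ between oriented $n$-manifolds has \emph{finite distortion} if almost everywhere either $J_f>0$ or $Df=0$. Neither continuity of $f$ nor integrability of $J_f$ is part of the definition. Vodop'janov and Gol'd\v{s}te\u{\i}n \cite{VG} showed that $W^{1,n}$ mappings of finite distortion into $\R^n$ are continuous, that is, have continuous representatives. For extensions to Orlicz-Sobolev spaces see \cite{CC,IKO,KKMOZ}.

Throughout the paper $n\geq2$, and $M$ and $N$ are smooth, oriented, $n$-dimensional Riemannian manifolds without boundary. The target $N$ is connected and, unless stated otherwise, compact. Goldstein, Haj\l{}asz and Pakzad \cite{GHP} proved the following.

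\begin{theorem}[\cite{GHP}]\label{thm:GHP}
Every $f\in W^{1,n}(M,N)$ of finite distortion is continuous.
\end{theorem}

Below $W^{1,n}$ the topology of $N$ matters. A \emph{rational homology sphere} is a closed $n$-manifold with the rational homology of $\bbbs^n$. Consider the condition
\begin{equation}\tag{S}\label{S}
\text{the universal cover of $N$ is a rational homology sphere.}
\end{equation}
By \cite[Theorem 2.1]{GH1}, \eqref{S} holds if and only if some map $\bbbs^n\to N$ has non-zero degree. The closest earlier result is due to Goldstein and Haj\l{}asz.

\begin{theorem}[\cite{GH2}]\label{thm:GH}
Let $P$ be a doubling Young function such that $P(t)/t^n\to0$ as $t\to\infty$, $t^{-\alpha}P(t)$ is non-decreasing for some $\alpha\in(n-1,n)$, and
\begin{equation}\label{div}
\int_1^\infty\frac{P(t)}{t^{n+1}}\,dt=\infty.
\end{equation}
A mapping $f\in W^{1,P}(M,N)$ of finite distortion is continuous if \eqref{S} fails or if $J_f\in L^1_\loc$. Discontinuous ones exist if the universal cover of $N$ is homeomorphic to $\bbbs^n$ (diffeomorphic, when $n=4$).
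\end{theorem}

As noted in \cite{GH2}, this leaves open all other targets satisfying \eqref{S}, such as the Wu manifold $SU(3)/SO(3)$ or a possible exotic $4$-sphere. It also leaves open how far the assumptions on the derivative can be relaxed.

\begin{question}
Given $N$, exactly which conditions on the size of $|Df|$ imply that mappings of finite distortion into $N$ are continuous?
\end{question}

To treat all such conditions at once, we call a non-increasing function $g\colon(0,\infty)\to[1,\infty)$ with $\int_0^1g<\infty$ a \emph{majorant}. Let $W^1_g(M,N)$ consist of those $f\in W^{1,1}_\loc(M,N)$ for which every point has a neighborhood $U$ and a constant $C$ with
\[
(|Df|\chi_U)^*(s)\leq C g(s/C)\qquad\text{for all }s>0.
\]
Here $h^*$ is the non-increasing rearrangement of $h$. If $X$ is a rearrangement invariant Banach function space, for instance an Orlicz or a Lorentz space, then the class of mappings with $|Df|\in X$ is locally a union of classes $W^1_g$. Put
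\[
\Lambda_g(r)=\int_0^r g(r\rho^{n-1})\,d\rho\in[0,\infty].
\]
For a measurable function $h\geq0$ we write $\Lambda_h$ for $\Lambda_{h^*}$. Our main result answers the question.

\begin{theorem}\label{thm:main}
For a compact $N$ and a majorant $g$, the following are equivalent.
\begin{itemize}
\item[(a)] For every $M$, all mappings of finite distortion in $W^1_g(M,N)$ are continuous.
\item[(b)] All $f\in W^1_g(\bbbb^n,N)$ with $J_f>0$ a.e.\ are continuous.
\item[(c)] Either \eqref{S} holds and $\displaystyle\lim_{r\to0}\Lambda_g(r)=0$, or \eqref{S} fails and $\displaystyle\liminf_{r\to0}\Lambda_g(r)=0$.
\end{itemize}
Moreover, if \eqref{S} holds and {\rm(c)} fails, then for every $M$ there is $f\in W^1_g(M,N)$ with $J_f>0$ a.e.\ whose essential range on every non-empty open set is all of $N$.
\end{theorem}

The condition $\lim_{r\to0}\Lambda_g(r)=0$ means that $s^{1/n}g(s)\to0$ as $s\to0$ (Lemma~\ref{lem:Lambda}). Thus in Theorem~\ref{thm:GHP} the assumption $Df\in L^n$ can be weakened to $t^n|\{|Df|>t\}|\to0$ as $t\to\infty$, and this is optimal precisely for the targets satisfying \eqref{S}. Continuity comes with an estimate.

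\begin{theorem}\label{thm:cont}
Let $f\in W^1_g(M,N)$ have finite distortion, where $\liminf_{r\to0}\Lambda_g(r)=0$. Assume that \eqref{S} fails, or $J_f\in L^1_\loc$, or $\lim_{r\to0}\Lambda_g(r)=0$. Then $f$ is continuous, and for every compact $K\subset M$ there is $R_o>0$ such that
\begin{equation}\label{est}
\osc_{B(x,r)}f\leq C(n)\,\Lambda_{|Df|\chi_{B(x,2r)}}(r)\qquad\text{for }x\in K,\ 0<r<R_o.
\end{equation}
\end{theorem}

For Orlicz-Sobolev mappings we need no doubling or growth conditions. A Young function is a convex, strictly increasing $P\colon[0,\infty)\to[0,\infty)$ with $P(0)=0$. A mapping $f\in W^{1,1}_\loc$ is in $W^{1,P}_\loc$ if locally $\int P(|Df|/\lambda)<\infty$ for some $\lambda>0$. Define
\[
P_\circ(t)=\inf\Big\{\int_0^1P(h(s))s^{n-2}\,ds\ :\ h\geq0,\ \int_0^1h\geq t\Big\}.
\]

\begin{corollary}\label{cor:Orlicz}
Let $P$ be any Young function. Mappings of finite distortion in $W^{1,P}_\loc(M,N)$ are continuous for every $M$ if and only if
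\begin{itemize}
\item[(a)] \eqref{S} holds and $\liminf_{t\to\infty}P(t)/t^n>0$, or
\item[(b)] \eqref{S} fails and $\int_1^\infty P_\circ(t)t^{-n-1}\,dt=\infty$.
\end{itemize}
\end{corollary}

For $P$ as in Theorem~\ref{thm:GH}, the integral condition in (b) is equivalent to \eqref{div}. For such $P$, therefore, discontinuous mappings of finite distortion exist if and only if \eqref{S} holds. In general, the integral condition in (b) is the one that Carozza and Cianchi \cite{CC} proved sufficient for continuity of weakly monotone functions on Euclidean domains. Our examples show that it is also necessary.

The counterexamples of \cite{GH2,GHP,HIMO} wrap small sets around $N$ by means of an orientation preserving map from the sphere. Condition \eqref{S} only provides a map of non-zero degree, which may fold or collapse open sets. The next theorem overcomes this difficulty.

\begin{theorem}\label{thm:top}
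Let $M$ and $N$ be compact and connected, $n\geq3$. Every continuous map $M\to N$ of positive degree is homotopic to a smooth map whose Jacobian is positive almost everywhere.
\end{theorem}

Hopf's theorem on the geometric degree \cite{Hopf,Epstein} gives positivity over one small disc in $N$. Walsh \cite{Walsh} deformed maps to monotone and to open ones, without control of derivatives. Our proof extends Hopf's conclusion over one simplex of $N$ at a time, by surgery along arcs in the spirit of Stallings' binding ties \cite{Stallings}.

Finally, compactness of $N$ can be relaxed. The example of the graph of $\log|\log|x||$ in \cite{GHP} shows that an end of finite volume may destroy continuity. No other ends do.

\begin{theorem}\label{thm:ends}
Let $N$ be complete, and assume that for every compact $K\subset N$ all unbounded components of $N\setminus K$ have infinite volume. If $f\in W^1_g(M,N)$ has finite distortion, $\liminf_{r\to0}\Lambda_g(r)=0$ and $J_f\in L^1_\loc$, then $f$ is continuous. In particular, Theorem~\ref{thm:GHP} holds for such $N$.
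\end{theorem}

Unlike Theorem~\ref{thm:main}, this is only a sufficient condition. We do not classify non-compact targets.

Section~\ref{sec:eucl} contains the basic properties of $\Lambda_g$ and a Euclidean counterexample. Theorems~\ref{thm:cont} and~\ref{thm:ends} are proved in Section~\ref{sec:cont}, and Theorem~\ref{thm:top} in Section~\ref{sec:top}. In Section~\ref{sec:bubbles} we complete the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:Orlicz} deals with Orlicz-Sobolev mappings. Three technical lemmas are collected in the Appendix.

We regard $N$ as isometrically embedded in some $\R^\nu$ as a closed subset (see \cite{Muller} for complete $N$). Sobolev mappings into $N$ are Sobolev mappings into $\R^\nu$ with values in $N$ a.e. The oscillation of a Sobolev mapping is the essential oscillation with respect to the distance of $N$, and $|Df|$ is the operator norm. The unit ball of $\R^n$ is $\bbbb^n$, and $S(x,t)=\partial B(x,t)$. The letter $C$ denotes constants that may change from line to line.

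\section{Euclidean case}\label{sec:eucl}

\begin{lemma}\label{lem:Lambda}
Let $g\colon(0,\infty)\to[0,\infty)$ be non-increasing and $\mu(\tau)=|\{g>\tau\}|$.
\begin{itemize}
\item[(a)] We have
\[
\Lambda_g(r)=r\int_0^1g(r^nt^{n-1})\,dt=\int_0^\infty\min\big\{r,(\mu(\tau)/r)^{1/(n-1)}\big\}\,d\tau .
\]
In particular, $\Lambda_g(r)\leq2\Lambda_g(r')$ if $1/2\leq r/r'\leq2$.
\item[(b)] $rg(r^n)\leq r^{1-n}\int_0^{r^n}g\leq\Lambda_g(r)\leq n\sup_{s\leq r^n}s^{1/n}g(s)$.
\item[(c)] If $\tilde g(s)=Cg(s/C)$, then $\Lambda_{\tilde g}(r)=C^{1+1/n}\Lambda_g(C^{-1/n}r)$.
\item[(d)] $\|\Lambda_g\|_{L^q(dr/r)}\leq n\|s^{1/n}g(s)\|_{L^q(ds/s)}$ for $1\leq q<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from a change of variables and the layer cake formula, and it implies (c). The lower bounds in (b) hold because $t^{n-1}\leq t\leq1$. With $s=r^nt^{n-1}$ we have $rg(r^nt^{n-1})=t^{-(n-1)/n}s^{1/n}g(s)$, and $\int_0^1t^{-(n-1)/n}dt=n$. This gives the upper bound in (b) and, by Minkowski's inequality, (d).
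\end{proof}

We now show that the condition $\liminf\Lambda_g=0$ is necessary for every target. Write $x=(x_1,x')\in\R\times\R^{n-1}$ and $\rho=|x'|$.

\begin{proposition}\label{prop:shear}
Let $g$ be a majorant with $\liminf_{r\to0}\Lambda_g(r)>0$. Then there are $r_o>0$ and a bounded $W^{1,1}$ function $u=u(x_1,\rho)$ on $\Omega=\{|x_1|<r_o,\ \rho<r_o\}$, locally Lipschitz where $\rho>0$, such that
\begin{itemize}
\item[(1)] $\partial_1u\geq0$ a.e.;
\item[(2)] $|\nabla u|^*(s)\leq Cg(s/C)$ for all $s>0$;
\item[(3)] for each $r\in(0,r_o)$, the function $u(r,\cdot)$ takes both values $0$ and $1$ on $(0,r]$.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose first that $\int_0^1g(t^{n-1})\,dt=\infty$. Then $n\geq3$. Take $r_o=1$ and $u=\sin\int_\rho^1g(t^{n-1})\,dt$. Properties (1) and (3) are clear, and (2) follows from $|\nabla u|\leq g(\rho^{n-1})$. Almost every line parallel to a coordinate axis misses $\{\rho=0\}$, so $u\in W^{1,1}(\Omega)$.

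Now suppose that the integral is finite. Choose $c,r_o>0$ with $\Lambda_g\geq3c$ on $(0,r_o)$. Let $T(\sigma)=\int_0^{\sigma^{1/(n-1)}}g(t^{n-1})\,dt$, and for $x_1>0$ put
\[
I(x_1,\rho)=\int_0^\rho g(x_1t^{n-1})\,dt=x_1^{-1/(n-1)}\,T(x_1\rho^{n-1}).
\]
This function is continuous, vanishes for $\rho=0$, and is locally Lipschitz for $\rho>0$. Since $I\geq\rho g(x_1\rho^{n-1})$, almost everywhere
\[
\partial_\rho I=g(x_1\rho^{n-1}),\qquad
\partial_1I=\frac{\rho g(x_1\rho^{n-1})-I}{(n-1)x_1}\in\Big[-\frac{I}{x_1},0\Big].
\]
Define $u=\min\{1,(2-I/c)_+\}$ for $x_1>0$, and $u=0$ for $x_1\leq0$. Then $u=1$ near the positive $x_1$-axis. Also $u=0$ where $\rho\geq x_1$, because $I(x_1,x_1)=\Lambda_g(x_1)\geq3c$. Hence $u$ is locally Lipschitz in $\Omega\setminus\{0\}$ and satisfies (1) and (3).

The gradient of $u$ vanishes a.e.\ outside $A=\{x\in\Omega: x_1>0,\ c<I<2c\}$. On $A$,
\[
c\leq I(x_1,x_1)-I(x_1,\rho)\leq x_1g(x_1\rho^{n-1}).
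\]
Therefore $|\partial_1I|\leq2c/x_1\leq2g(x_1\rho^{n-1})$, and $|\nabla u|\leq3c^{-1}g(x_1\rho^{n-1})\chi_A$. In the variables $x_1$ and $\sigma=x_1\rho^{n-1}$, Lebesgue measure becomes $C\,d\sigma\,dx_1/x_1$. For fixed $\sigma$, the condition $c<I<2c$ confines $x_1$ to an interval whose endpoints have ratio $2^{n-1}$. Thus
\[
|\{x\in A:x_1\rho^{n-1}<\sigma\}|\leq C\sigma\qquad\text{for all }\sigma>0,
\]
which proves (2). In particular $\nabla u$ is integrable, and $u\in W^{1,1}(\Omega)$.
\end{proof}

\begin{corollary}\label{cor:shear}
If $\liminf_{r\to0}\Lambda_g(r)>0$, then for every $N$, compact or not, there is a discontinuous $f\in W^1_g(\bbbb^n,N)$ with $J_f>0$ a.e.\ and $J_f\in L^1$.
\end{corollary}

\begin{proof}
The bounded mapping $x\mapsto x+u(x)e_1$ has Jacobian $1+\partial_1u\geq1$. By (3), none of its representatives is continuous at $0$. Restrict it to $B(0,r_o)$, rescale, and compose with an orientation preserving embedding of a large closed ball into $N$.
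\end{proof}

\section{Continuity of mappings between manifolds}\label{sec:cont}

We first work on a Euclidean ball $\bbbb$. Let $f\in W^{1,1}(\bbbb,N)$ and assume that $\liminf_{r\to0}\Lambda_{|Df|}(r)=0$. Lemma~\ref{lem:trunc} in the Appendix provides numbers $\lambda_j\uparrow\infty$, decreasing sets $E_j\subset\bbbb$, and $C\lambda_j$-Lipschitz maps $f_j\colon\bbbb\to N$ such that
\begin{equation}\label{trunc}
f_j=f\ \text{ in }\bbbb\setminus E_j,\qquad \eps_j:=\lambda_j^n|E_j|\to0.
\end{equation}
Then $Df_j=Df$ a.e.\ outside $E_j$, and $\int_{E_j}|J_{f_j}|\leq C\eps_j$.

Let $C_1=C_1(n)$ be the constant of Lemma~\ref{lem:sphere}. Fix $\delta_N>0$ smaller than the injectivity radius of $N$, such that balls of radius $\delta_N$ have volume less than $\Vol(N)/2$. The key step is the following.

\begin{proposition}\label{prop:osc}
Let $f$ be as above and of finite distortion. Let $\overline{B(x,2r)}\subset\bbbb$ and
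\[
\delta:=C_1\Lambda_{|Df|\chi_{B(x,2r)}}(r)<\delta_N.
\]
If \eqref{S} fails, or if $\int_{B(x,2r)}J_f<\Vol(N)/2$, then $\osc_{B(x,r)}f\leq2\delta$.
\end{proposition}

\begin{proof}
On $B(x,2r)$, the distribution function of $|Df_j|$ exceeds that of $|Df|$ by at most $|E_j|$, and it vanishes beyond $C\lambda_j$. By Lemma~\ref{lem:Lambda}(a),
\begin{equation}\label{Lj}
\Lambda_{|Df_j|\chi_{B(x,2r)}}(r)\leq\Lambda_{|Df|\chi_{B(x,2r)}}(r)+C\lambda_j(|E_j|/r)^{1/(n-1)},
\end{equation}
and the last term tends to $0$. Lemma~\ref{lem:sphere} gives balls $B_j=B(x,t_j)$, $r<t_j<2r$, with $\diam f_j(\partial B_j)\leq\delta+o(1)$. Fix $\delta'\in(\delta,\delta_N)$. Since $N$ is compact, after passing to a subsequence all the sets $f_j(\partial B_j)$ lie in one closed ball $D\subset N$ of radius $\delta'$.

Coning in normal coordinates extends $f_j|_{\partial B_j}$ to a Lipschitz map of a second ball into $D$. Together with $f_j|_{B_j}$ this forms a Lipschitz map $\bbbs^n\to N$, of degree $d_j$, say. The degree formula over $N\setminus D$ and \eqref{trunc} yield
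\begin{equation}\label{deg}
d_j\Vol(N\setminus D)=\int_{B_j\cap f_j^{-1}(N\setminus D)}J_{f_j}
=\int_{(B_j\setminus E_j)\cap f^{-1}(N\setminus D)}J_f+O(\eps_j).
\end{equation}
If \eqref{S} fails, then $d_j=0$. Under the other assumption, the last integral lies in $[0,\Vol(N)/2)$, while $\Vol(N\setminus D)>\Vol(N)/2$. So again $d_j=0$ for large $j$.

Letting $j\to\infty$ in \eqref{deg} and using $J_f\geq0$, we see that $J_f=0$ a.e.\ in $B(x,r)\cap f^{-1}(N\setminus D)$. As $f$ has finite distortion, $Df=0$ a.e.\ in this set. Hence the Sobolev function $\dist(f,D)$ has zero gradient in $B(x,r)$ and is constant there. If the constant is $0$, then $f\in D$ a.e.\ in $B(x,r)$. Otherwise $Df=0$ a.e.\ in $B(x,r)$. In both cases $\osc_{B(x,r)}f\leq2\delta'$, and we let $\delta'\to\delta$.
\end{proof}

\begin{lemma}\label{lem:int}
If $f\in W^{1,1}(\bbbb,N)$, $J_f\geq0$ a.e.\ and $\lim_{r\to0}\Lambda_{|Df|}(r)=0$, then $J_f\in L^1_\loc(\bbbb)$.
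\end{lemma}

\begin{proof}
By Lemma~\ref{lem:trunc} we may now take $\lambda_j=2^j$, for large $j$. The maps $f_j$ and $f_{j+1}$ agree outside $E_j$, and every point is within distance $C|E_j|^{1/n}$ of $\bbbb\setminus E_j$. Hence $|f_{j+1}-f_j|\leq C\eps_j^{1/n}$. For large $j$ we can therefore define the Lipschitz homotopy
\[
G(x,t)=\pi\big((1-t)f_j(x)+tf_{j+1}(x)\big),
\]
where $\pi$ is the nearest point projection onto $N$. It satisfies $|D_xG|\leq C\lambda_j$ and $|\partial_tG|\leq C\chi_{E_j}$. Let $0\leq\varphi\in C_c^\infty(\bbbb)$ and let $\omega$ be the volume form of $N$. By Stokes' theorem,
\[
\Big|\int_\bbbb\varphi\,(J_{f_{j+1}}-J_{f_j})\Big|
=\Big|\int_{\bbbb\times[0,1]}d\varphi\wedge G^*\omega\Big|
\leq C\|\nabla\varphi\|_\infty\lambda_j^{n-1}|E_j|\leq C2^{-j}.
\]
Thus the integrals $\int\varphi J_{f_j}$ are bounded, and so are the integrals $\int_{\bbbb\setminus E_j}\varphi J_f$. Monotone convergence completes the proof.
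\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
By Lemma~\ref{lem:Lambda}(c), the assumptions are preserved by orientation preserving bi-Lipschitz changes of variables. To prove continuity we may thus assume that $f\in W^{1,1}(\bbbb,N)$ and that $\Lambda_{|Df|}$ satisfies the condition imposed on $\Lambda_g$. By Lemma~\ref{lem:int}, either \eqref{S} fails or $J_f\in L^1_\loc$. Proposition~\ref{prop:osc}, applied along a sequence of radii with $\Lambda_{|Df|}(r)\to0$, shows that $\osc_{B(x,r)}f\to0$ as $r\to0$ for every $x$. Hence the limit of the averages of $f$ exists everywhere and is a continuous representative.

To prove \eqref{est}, choose $R_o$ so small that for all $x\in K$ the following hold: $\exp_x$ is $2$-bi-Lipschitz on $B(0,4R_o)$; the ball $B(x,4R_o)$ lies in one of the neighborhoods from the definition of $W^1_g$; $\osc_{B(x,R_o)}f<\delta_N$; and, if \eqref{S} holds, $\int_{B(x,2R_o)}J_f<\Vol(N)/2$. Consider $f\circ\exp_x$, $r<R_o$, and the corresponding number $\delta$. If $\delta<\delta_N$, then Proposition~\ref{prop:osc} bounds the oscillation by $2\delta$. If $\delta\geq\delta_N$, this bound is trivial. By Lemma~\ref{lem:Lambda}(a),(c), passing back to $M$ changes $\delta$ by a factor of at most $C(n)$.
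\end{proof}

For $Df\in L^{n,q}_\loc$ with $1\leq q<\infty$, the theorem applies to every compact $N$. Raise \eqref{est} at radii $t\in(r,R/2)$ to the power $q$, integrate against $dt/t$, and use Lemma~\ref{lem:Lambda}(d). This gives
\[
\Big(\osc_{B(x,r)}f\Big)^q\leq\frac{C(n,q)}{\log(R/r)}\,\|Df\|^q_{L^{n,q}(B(x,R))},\qquad x\in K,\quad 0<4r\leq R<R_o.
\]
The case $q=n$ is the logarithmic estimate of \cite{GHP}.

\begin{proof}[Proof of Theorem~\ref{thm:ends}]
It suffices to show that $f$ is locally essentially bounded. Indeed, a compact subset of $N$ lies in the interior of a compact, connected domain with smooth boundary. We can then replace $N$ by the double of this domain, keeping the metric near the compact set, and apply Theorem~\ref{thm:cont}.

We work on a Euclidean ball $\bbbb$ on which $J_f$ is integrable, with the maps $F_j\colon\bbbb\to\R^\nu$ of Lemma~\ref{lem:trunc}. They satisfy \eqref{trunc} and \eqref{Lj}. Fix $\overline{B(x,2r)}\subset\bbbb$. We may assume that $E_1$ is so small that the radii $t\in(r,2r)$ with $S(x,t)\subset E_1$ form a set of measure less than $r/2$. On $\bbbb\setminus E_1$ all the $F_j$ equal the bounded map $f$. Since $\Lambda_{|Df|}$ is finite by Lemma~\ref{lem:Lambda}(a), Lemma~\ref{lem:sphere} gives $t_j\in(r,2r)$ and $R$ such that $|F_j|\leq R$ on $S(x,t_j)$ for all $j$. Passing to a subsequence, $t_j\to t$.

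Let $K=N\cap\{|y|\leq R\}$, and let $V$ be an unbounded component of $N\setminus K$. If $\phi\in C_c^\infty(V)$ has integral zero, then $\phi\,\omega=d\eta$ for a form $\eta$ compactly supported in $V$, where $\omega$ is the volume form. Extend $\eta$ to a form compactly supported in $\{|y|>R\}\subset\R^\nu$. Stokes' theorem gives $\int_{B(x,t_j)}F_j^*d\eta=0$. Letting $j\to\infty$, we get $\int_{B(x,t)}\phi(f)J_f=0$.

Thus the push-forward under $f$ of the finite measure $\chi_{B(x,t)}J_f\,dx$ is a constant multiple of volume on $V$. Since $\Vol(V)=\infty$, the constant is zero. So $Df=0$ a.e.\ in $B(x,r)\cap f^{-1}(V)$. The complement $\hat K$ in $N$ of the union of all such $V$ is compact. The Euclidean distance from $f$ to $\hat K$ has zero gradient in $B(x,r)$, so it is constant, and $f$ is essentially bounded there.
\end{proof}

\section{Smooth mappings with positive Jacobian}\label{sec:top}

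This section contains the proof of Theorem~\ref{thm:top}. Here $n\geq3$, $M$ and $N$ are compact and connected, and $F\colon M\to N$ is smooth and of positive degree. In particular, $F$ is onto.

We call $F$ \emph{positive over} an open set $V\subset N$ if $J_F>0$ a.e.\ in $F^{-1}(V)$. Then $J_F\geq0$ everywhere in $F^{-1}(V)$. We call $F$ \emph{positive near} a compact set if it is positive over some neighborhood of that set. Fix a smooth triangulation of $N$. Theorem~\ref{thm:top} follows from the next two statements, by adding simplices in order of increasing dimension.

\begin{lemma}[Hopf]\label{lem:Hopf}
$F$ is homotopic to a smooth map that is positive near the set of vertices.
\end{lemma}

\begin{proposition}\label{prop:step}
Let $L$ be a subcomplex containing all vertices, and let $\sigma\not\subset L$ be a simplex with $\partial\sigma\subset L$. If $F$ is positive near $L$, then $F$ is homotopic to a smooth map that is positive near $L\cup\sigma$.
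\end{proposition}

Both proofs use the following setting. Let $L\subset N$ be compact, possibly empty, and let $Z$ be a submanifold of $Y=N\setminus L$ that is closed in $Y$ and diffeomorphic to $\R^m$. Put $k=n-m$, and identify a tubular neighborhood of $Z$ in $Y$ with $\R^m\times\R^k$. Over this neighborhood write $F=(a,b)$. Assume that $F$ is transverse to $Z$, and put
\[
X=F^{-1}(Y),\qquad W=F^{-1}(Z).
\]
Then $W$ is an $m$-dimensional submanifold, closed in $X$, and $b$ is a submersion along $W$.

For $k\geq1$ let $H=\R^m\times(0,\infty)\times\{0\}\subset Y\setminus Z$, where $0\in\R^{k-1}$. For $p\in W$, the part of $F^{-1}(H)$ in a suitable small neighborhood of $p$ is an open half-ball of dimension $m+1$. We denote it by $H_p$.

If $U$ is a component of $X\setminus W$, let $\hat Y$ be the covering of the component of $Y\setminus Z$ containing $F(U)$ that corresponds to the subgroup $F_*\pi_1(U)$. The lift $\hat F\colon U\to\hat Y$ of $F|_U$ is proper, so it has a degree, and it is surjective on fundamental groups. We say that $p,q\in W$ are \emph{linked} if, for some $U$, both $H_p$ and $H_q$ lie in $U$ and are mapped by $\hat F$ into the same lift $\hat H$ of the contractible set $H$.

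\begin{lemma}\label{lem:join}
Let $k\geq1$ and let $p\neq q$ be linked. If $m=0$, assume that $J_F(p)J_F(q)<0$. Then $F$ is homotopic to a smooth map $G$, transverse to $Z$, with the following properties.
\begin{itemize}
\item[(a)] $G=F$ outside a compact set $Q\subset X$, and $G(Q)\subset Y$.
\item[(b)] If $m\geq1$, then $G^{-1}(Z)$ is obtained from $W$ by removing small discs around $p$ and $q$ and attaching a tube $[-1,1]\times\bbbs^{m-1}$. If $m=0$, then $G^{-1}(Z)=W\setminus\{p,q\}$, and $G=F$ near this set.
\end{itemize}
\end{lemma}

\begin{proof}
Since $b$ is a submersion, there are coordinates $(s,u,v)\in\R\times\R^m\times\R^{k-1}$ near $p=(-1,0,0)$ and near $q=(1,0,0)$ in which $b=(1-s^2,v)$. We may assume that the two charts define the same orientation of $M$. For $m\geq1$ this is achieved by reflecting $u_1$ in one of them. For $m=0$ it follows from the assumption on the signs.

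The parts of the two $s$-axes with $|s|<1$ begin in $H_p$ and $H_q$. Because $\hat F$ is surjective on fundamental groups, we can join them by a path in $U$ whose image under $\hat F$ is homotopic, with fixed endpoints, to a path in $\hat H$. As $n\geq3$, a small perturbation gives a smooth embedded arc from $p$ to $q$, with interior in $U$, that follows the $s$-axes near its ends. The orientations agree, so the germs of the two charts extend to coordinates $(s,w)$, $w=(u,v)$, on a neighborhood of the arc. In these coordinates the arc is $[-1,1]\times\{0\}$ and $W=\{s=\pm1,\ v=0\}$.

Let $\Phi=(\alpha,1-s^2,v)$, where $\alpha$ is a smooth $\R^m$-valued function equal to $a$ near $p$ and $q$. Choose $\delta,\eta>0$ so small that $Q=\{|s|\leq1+\delta,\ |w|\leq\eta\}$ lies in the chart and $F=\Phi$ on $Q\cap\{|s|\geq1-3\delta\}$.

Both $F$ and $\Phi$ map $Q_0=Q\cap\{|s|\leq1-\delta\}$ into $Y\setminus Z$. By the choice of the arc and the contractibility of $H$, their restrictions to the axis of $Q_0$ are homotopic in $Y\setminus Z$ relative to the part where $|s|\geq1-3\delta$. The cylinder $Q_0$ deformation retracts onto the union of its axis and $Q_0\cap\{|s|\geq1-3\delta\}$. Hence there is a smooth homotopy $h_t\colon Q_0\to Y\setminus Z$ from $F$ to $\Phi$ that is stationary for $|s|\geq1-2\delta$.

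Take a smooth $\chi(w)\in[0,1]$, equal to $1$ for $|w|\leq\eta/2$ and to $0$ near $|w|=\eta$. Replace $F$ on $Q_0$ by $h_{\chi(w)}(s,w)$. The resulting smooth map is homotopic to $F$, has the same preimage of $Z$, and equals $\Phi$ on $Q_1=Q\cap\{|w|\leq\eta/2\}$.

Finally, replace this map on $Q_1$ by
\[
\big(\alpha,\ 1-s^2-\kappa(s)\beta(|w|),\ v\big).
\]
Here $\kappa\geq0$ is smooth, equal to $1$ on $[-1,1]$, and supported in $(-1-\delta,1+\delta)$. The function $\beta$ is smooth and non-increasing, equal to $2$ near $0$ and to $0$ near $\eta/2$, with $\beta'<0$ where $\beta=1$. The new map $G$ is homotopic to $F$ and satisfies (a). We have
\[
G^{-1}(Z)\cap Q_1=\{v=0,\ s^2=1-\beta(|u|)\},
\]
which is a tube if $m\geq1$ and is empty if $m=0$. On this set the function $1-s^2-\beta(|u|)$ has non-zero $s$-derivative if $s\neq0$, and non-zero $u$-derivative if $s=0$. This gives transversality.
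\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Hopf}]
Take $L=\emptyset$ and $Z=\{y\}$, where $y$ is a regular value. Then $W$ is finite and $U=M\setminus W$ is connected. Summing over the fiber of the covering above a regular value shows that $\deg\hat F>0$, because $\deg F>0$.

Suppose that $J_F(p)<0$ for some $p\in W$, and let $\hat H\supset\hat F(H_p)$. A point of $\hat H$ lying over a point close to $y$ has one preimage in $H_q$ for each $q$ linked to $p$, including $p$, and no other preimages. The signs of $J_F$ at these points $q$ add up to $\deg\hat F>0$, so one of them is positive. Lemma~\ref{lem:join} removes this point together with $p$.

After finitely many steps, the map is positive over a neighborhood of $y$. Compose it with a diffeomorphism of $N$, isotopic to the identity, that carries this neighborhood onto a set containing all vertices.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
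Let $Z=\sigma\setminus\partial\sigma$, so $m\geq1$. By the parametric transversality theorem, we can make $F$ transverse to $Z$ by composing it with a diffeomorphism of $N$ close to the identity. Then $F$ is still positive over a neighborhood $V$ of $L$. The set $F^{-1}(N\setminus V)$ is a compact subset of $X$. Since $M$ is connected and $X\neq M$, the open set $X$ has no compact component.

\smallskip
\noindent\emph{Step 1: removing the compact components of $W$.}
If $k=0$, then $W$ is a proper open subset of $M$ and has none. So let $k\geq1$.

We first check that there are only finitely many compact components. Suppose that a compact component $\Sigma$ lies in $F^{-1}(V)$. Then it has a neighborhood $\Sigma\times\Delta\subset F^{-1}(V)$, with $\Delta\subset\R^k$ a small open ball, on which $F(x,y)=(a(x,y),y)$. This is a proper map into $\R^m\times\Delta$ that is not onto. It has degree zero, which contradicts $J_F>0$ a.e. Thus every compact component meets the compact set $F^{-1}(N\setminus V)$, and their number is finite.

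Assume that this number is not zero. If the closure in $X$ of a component $U$ of $X\setminus W$ meets a component $\Sigma$ of $W$, then it contains $\Sigma$, because the normal bundle of $\Sigma$ is trivial. We then call $U$ adjacent to $\Sigma$. Each $\Sigma$ has at most two adjacent components.

Let $A$ be the union of the closures in $X$ of all components adjacent to compact components of $W$. If $A$ were compact, then every component of $W$ meeting $A$ would be compact, and $A$ would contain a neighborhood of it. So $A$ would be open, compact and non-empty in $X$, which is impossible. Hence some $U$ adjacent to a compact component $\Sigma$ has non-compact closure in $X$.

This $U$ meets $F^{-1}(V)$. Therefore $\hat F$ attains a regular value lying over $V$, and the Jacobian is positive at all of its preimages. It follows that $\deg\hat F>0$, so \emph{$\hat F$ is onto}.

Pick $p\in\Sigma$. We may assume that $H_p\subset U$; when $k=1$ this may require reversing the coordinate in $\R^k$. Let $\hat H\supset\hat F(H_p)$. Since $Z$ is not compact, some $z\in Z$ lies outside the image of all compact components of $W$. Choose $x_i\in U$ such that $\hat F(x_i)$ is the point of $\hat H$ over $(z,1/i,0)$. A subsequence converges to a point $q$ with $F(q)=z$. Thus $q$ lies in a non-compact component $\Sigma'$ of $W$. For large $i$ we have $x_i\in H_q$, and $H_q$ is connected. So $H_q\subset U$ and $\hat F(H_q)\subset\hat H$, that is, $p$ and $q$ are linked.

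Lemma~\ref{lem:join} replaces $\Sigma$ and $\Sigma'$ by a single non-compact component. The new map $G$ is positive over $V\setminus(F(Q)\cup G(Q))$, which is a neighborhood of $L$. Repeating the procedure, we may assume that $W$ has no compact components.

\smallskip
\noindent\emph{Step 2: making the map positive near $Z$.}
The set $Z\setminus V$ is compact, and $|a|$ is proper on $W$. By Sard's theorem there are $0<R_1<R_2$ such that $\{z\in Z:|z|\geq R_1\}\subset V$ and $[R_1,R_2]$ consists of regular values of $|a|$ on $W$. Put
\[
W_0=W\cap\{|a|\leq R_2\},\qquad\Gamma=W\cap\{R_1<|a|\leq R_2\}.
\]
Then $W_0$ is a compact manifold and $\Gamma\cong\partial W_0\times(R_1,R_2]$ is a collar. By Step 1, every component of $W_0$ has non-empty boundary.

Let $\Delta=\{y\in\R^k:|y|\leq\eps\}$ and $K=\{|z|\leq R_2\}\times\Delta$. For small $\eps$ we can identify $F^{-1}(K)$ with $W_0\times\Delta$ so that
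\[
F(x,y)=(a(x,y),y),\qquad |a(x,y)|=|a(x,0)|\ \text{ for }x\in\Gamma,\qquad F(\Gamma\times\Delta)\subset V.
\]
Indeed, $b$ is a submersion near $W_0$, and $(|a|,b)$ is a submersion near $\overline\Gamma$. So the fields $\partial/\partial y_i$ lift to vector fields that annihilate $|a|$ near $\overline\Gamma$, and their flows give the identification.

By Lemma~\ref{lem:collar}, there are an open set $O\subset W_0$ of full measure and a diffeomorphism $\Psi\colon O\to\Gamma$ that is the identity near $\partial W_0$. Every component of $O$ meets $\partial W_0$, so $\Psi$ preserves orientation. For an increasing diffeomorphism $\theta\colon(R_1,R_2]\to(0,R_2]$ equal to the identity near $R_2$, define
\[
\tilde a(x,y)=\begin{cases}\theta\big(|a(\Psi(x),y)|\big)\,\dfrac{a(\Psi(x),y)}{|a(\Psi(x),y)|}&\text{if }x\in O,\\[2mm]0&\text{if }x\in W_0\setminus O.\end{cases}
\]
We can choose $\theta$ so that $\tilde a$ is smooth. To see this, let $\theta_j$ be smooth, zero on $[R_1,R_1+1/j]$, and with positive derivative to the right of this interval. With $\theta_j$ in place of $\theta$, the formula gives a smooth map with compact support in $O\times\Delta$. If $c_j>0$ decrease fast enough, then $\sum c_j\theta_j$ is smooth and also gives a smooth map. Take $\theta$ equal to this sum near $R_1$.

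On $O\times\Delta$, the map $(\tilde a,y)$ is the composition of $\Psi\times\mathrm{id}$, of $F|_{\Gamma\times\Delta}$, and of $(z,y)\mapsto(\theta(|z|)z/|z|,y)$. The first and the last are orientation preserving diffeomorphisms. Hence $(\tilde a,y)$ has positive Jacobian a.e.\ in $W_0\times\Delta$. It agrees with $F$ near $\partial W_0\times\Delta$.

Take a smooth $\chi(y)\in[0,1]$, equal to $1$ for $|y|\leq\eps/2$ and to $0$ near $|y|=\eps$ (if $k=0$, let $\chi=1$). Put
\[
G=\big(\chi\tilde a+(1-\chi)a,\ y\big)\ \text{ on }W_0\times\Delta,\qquad G=F\ \text{ elsewhere}.
\]
Then $G$ is smooth and homotopic to $F$, and $G^{-1}(K)=W_0\times\Delta$. It is positive over the open set
\[
(V\cup\operatorname{int}K)\setminus\big(K\cap\{|y|\geq\eps/2\}\big),
\]
which contains $L\cup\sigma$. This proves the proposition, and with it Theorem~\ref{thm:top}.
\end{proof}

\section{Nowhere continuous mappings with positive Jacobian}\label{sec:bubbles}

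\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:cont} shows that (c) implies (a), and (a) clearly implies (b). If \eqref{S} and (c) both fail, then (b) fails by Corollary~\ref{cor:shear}. It remains to construct the mapping in the last assertion. So assume \eqref{S} and $\limsup_{r\to0}\Lambda_g(r)>0$. By Lemma~\ref{lem:Lambda}(b), there is $c>0$ such that
\begin{equation}\label{big}
g(\delta^n)\geq c/\delta\qquad\text{for arbitrarily small }\delta>0.
\end{equation}

There is a smooth surjection $G\colon\bbbs^n\to N$ with $J_G>0$ a.e. For $n=2$ this holds because $N$ is diffeomorphic to $\bbbs^2$. For $n\geq3$, condition \eqref{S} gives a map $\bbbs^n\to N$ of positive degree, and we apply Theorem~\ref{thm:top}.

Fix a Lipschitz map $\overline{\bbbb^n}\to\bbbs^n$ that collapses the boundary to a point and is an orientation preserving diffeomorphism inside. Compose it with rotations of $\bbbs^n$ and with $G$. For every $y\in N$ we obtain a surjection $\beta_y\colon\overline{\bbbb^n}\to N$, equal to $y$ on the boundary, with positive Jacobian a.e. These maps have a common Lipschitz constant $\ell$.

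Let $(x_j)_{j\geq1}$ be dense in $\bbbb^n$ and let $\delta_0=1$. Choose $\delta_j\leq\delta_{j-1}/(8j)$ satisfying \eqref{big}, so small that $B_j=B(x_j,2\delta_j)\Subset\bbbb^n$. Start with $f_0=\beta_{y_o}$ for some $y_o\in N$. Put $f_j=f_{j-1}$ outside $B_j$, and
\[
f_j(x_j+z)=\begin{cases}
f_{j-1}\big(x_j+2(|z|-\delta_j)z/|z|\big)&\text{if }\delta_j\leq|z|\leq2\delta_j,\\
\beta_{f_{j-1}(x_j)}(z/\delta_j)&\text{if }|z|\leq\delta_j.
\end{cases}
\]
By induction, $f_j$ is $\ell/\delta_j$-Lipschitz and $J_{f_j}>0$ a.e. Since $\|f_j-f_{j-1}\|_{W^{1,1}}\leq C\delta_j^{n-1}$, the sequence converges in $W^{1,1}$ to a mapping $f$ with constant trace $y_o$. Outside $A_j=\bigcup_{i>j}B_i$ we have $f=f_j$ and $Df=Df_j$ a.e., and
\[
|A_j|\leq C_o\delta_{j+1}^n,\qquad\text{where }C_o=4^n|\bbbb^n|.
\]
In particular, $J_f>0$ a.e. If $j\geq1$ and $C_o\delta_{j+1}^n\leq s<C_o\delta_j^n$, then
\[
|Df|^*(s)\leq\ell/\delta_j\leq(\ell/c)\,g(\delta_j^n)\leq(\ell/c)\,g(s/C_o).
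\]
For $s\geq C_o\delta_1^n$ we have $|Df|^*(s)\leq\ell$. Thus $f\in W^1_g(\bbbb^n,N)$.

Let $y\in N$ and $j\geq1$. There is $z\in\overline{B(x_j,\delta_j)}$ with $f_j(z)=y$. The ball $B(z,\delta_j/j)\subset B_j$ has measure greater than $|A_j|$. So $\dist(f,y)\leq\ell/j$ on a subset of $B_j$ of positive measure. Every non-empty open set contains infinitely many $B_j$, so the essential range of $f$ on it is $N$.

For a general $M$, take a smooth, locally finite triangulation. Transplant $f$ to each $n$-simplex by an orientation preserving bi-Lipschitz homeomorphism. All copies have the same constant trace, so together they form the required mapping in $W^1_g(M,N)$.
\end{proof}

\section{Orlicz-Sobolev mappings}\label{sec:Orlicz}

\begin{proof}[Proof of Corollary~\ref{cor:Orlicz}]
Call a majorant $g$ admissible if $\int_0^1P(g)<\infty$. Then $W^1_g\subset W^{1,P}_\loc$, and every mapping in $W^{1,P}_\loc$ lies locally in such a class. So we must decide when all admissible $g$ satisfy condition (c) of Theorem~\ref{thm:main}.

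(a) If $\liminf P(t)/t^n>0$, then admissible majorants are in $L^n(0,1)$, and $s^{1/n}g(s)\to0$. Otherwise choose $t_j\uparrow\infty$ with $P(t_j)\leq2^{-j}t_j^n$. The majorant $g=\max\{1,\sup_jt_j\chi_{(0,t_j^{-n}]}\}$ is admissible, and $\limsup_{s\to0}s^{1/n}g(s)\geq1$.

(b) Suppose that an admissible $g$ has $\liminf\Lambda_g>0$, and take $u$ from Proposition~\ref{prop:shear}. By (2), $\int_\Omega P(|\nabla u|/C)<\infty$ for some $C$. By (3), the function $h(s)=|\partial_\rho u(r,rs)|/C$ satisfies $\int_0^1h\geq1/(Cr)$. Hence
\[
\int_0^rP\big(|\partial_\rho u(r,\rho)|/C\big)\rho^{n-2}\,d\rho\geq r^{n-1}P_\circ\big(1/(Cr)\big).
\]
Integration over $r\in(0,r_o)$ gives $\int_1^\infty P_\circ(t)t^{-n-1}dt<\infty$.

Conversely, suppose that this integral is finite. As $P_\circ$ is non-decreasing, $\sum_j2^{-jn}P_\circ(2^j)<\infty$. Choose $h_j$ with
\[
\int_0^1h_j\geq2^j,\qquad\int_0^1P(h_j(s))s^{n-2}\,ds\leq P_\circ(2^j)+1.
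\]
After rearranging, we may assume that $h_j$ is non-increasing. Put $g_j(\sigma)=h_j\big((2^{jn}\sigma)^{1/(n-1)}\big)$ for $\sigma<2^{-jn}$, and $g_j(\sigma)=0$ otherwise. Then $g=\max\{1,\sup_jg_j\}$ satisfies
\[
\int_0^1P(g)\leq P(1)+(n-1)\sum_j2^{-jn}\big(P_\circ(2^j)+1\big)<\infty.
\]
So $g$ is an admissible majorant. Moreover $\Lambda_g(2^{-j})\geq2^{-j}\int_0^1h_j\geq1$, and $\liminf\Lambda_g>0$ by Lemma~\ref{lem:Lambda}(a).
\end{proof}

We end by comparing the condition on $P_\circ$ with the known ones. Always $P_\circ\leq P$, with equality for $n=2$ by Jensen's inequality. For $n\geq3$, the Young conjugate of $P_\circ$ is
\[
\widetilde{P_\circ}(t)=\int_0^1\widetilde P(ts^{2-n})s^{n-2}\,ds
=\frac{t^{\frac{n-1}{n-2}}}{n-2}\int_t^\infty\frac{\widetilde P(r)}{r^{1+\frac{n-1}{n-2}}}\,dr.
\]
Up to the factor $1/(n-2)$, this is the conjugate of the function used in \cite{CC}.

Suppose that $t^{-\alpha}P(t)$ is non-decreasing for some $\alpha>n-1$. If $\int_0^1h\geq t$, then $\int_{\{h>t/2\}}h\geq t/2$, and H\"older's inequality gives
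\[
(t/2)^\alpha\leq C\int_{\{h>t/2\}}h^\alpha s^{n-2}\,ds\leq C\,\frac{(t/2)^\alpha}{P(t/2)}\int_0^1P(h)s^{n-2}\,ds.
\]
Thus $P_\circ(t)\geq P(t/2)/C$, and the integral condition in Corollary~\ref{cor:Orlicz}(b) reduces to \eqref{div}.

For $n\geq3$, however, \eqref{div} alone does not imply continuity for any target. By alternating steep and very long linear pieces, one obtains a Young function with $\limsup P(t)/t^n>0$ and $\liminf P(t)/t^{n-1}=0$. The first property implies \eqref{div}. The second gives $P_\circ\equiv0$, as one sees by testing with $h=\tau\chi_{(0,t/\tau)}$ for large $\tau$.

\section{Appendix}

\subsection{Lipschitz truncation}
The construction goes back to \cite{AF}. Its use for mappings into manifolds follows \cite{GH2,HIMO}.

\begin{lemma}\label{lem:trunc}
Let $\bbbb\subset\R^n$ be a ball and $f\in W^{1,1}(\bbbb,\R^\nu)$. Let $\lambda_j\uparrow\infty$ satisfy $\Lambda_{|Df|}(1/\lambda_j)\to0$. Then, for large $j$, there are decreasing sets $E_j\subset\bbbb$ with $\lambda_j^n|E_j|\to0$, and $C\lambda_j$-Lipschitz maps $F_j\colon\bbbb\to\R^\nu$ equal to $f$ outside $E_j$. If $f$ takes values in a compact $N$, these maps can be chosen with values in $N$.
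\end{lemma}

\begin{proof}
Extend $h=|Df|$ by zero, and let $\mathcal Mh$ be its maximal function. Outside a null set we have the standard inequality
\[
|f(x)-f(y)|\leq C|x-y|\big(\mathcal Mh(x)+\mathcal Mh(y)\big);
\]
see \cite{AF} or \cite[Section 3.1]{GH2}. Let $E_j$ be the union of this null set and $\{x\in\bbbb:\mathcal Mh(x)>\lambda_j\}$. Then $f|_{\bbbb\setminus E_j}$ has a $C\lambda_j$-Lipschitz extension $F_j$.

Let $r=1/\lambda_j$ and assume that $\Lambda_h(r)<1/2$. By Lemma~\ref{lem:Lambda}(b), $h^*(r^n)<\lambda_j/2$, so $|\{h>\lambda_j/2\}|\leq r^n$. The weak type estimate for $\mathcal M$ gives
\[
|E_j|\leq\frac C{\lambda_j}\int_{\{h>\lambda_j/2\}}h\leq Cr\int_0^{r^n}h^*\leq Cr^n\Lambda_h(r).
\]
Hence $\lambda_j^n|E_j|\to0$.

Every point of $\bbbb$ is within distance $C|E_j|^{1/n}$ of $\bbbb\setminus E_j$. If $f$ takes values in $N$, then $\dist(F_j,N)\leq C\lambda_j|E_j|^{1/n}\to0$ uniformly. For large $j$ we compose $F_j$ with the nearest point projection onto $N$.
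\end{proof}

\subsection{Oscillation on spheres}
The next lemma averages the Lorentz space form of Morrey's inequality \cite{Stein} over concentric spheres.

\begin{lemma}\label{lem:sphere}
Let $u$ be a Lipschitz map from $B(x,2r)\subset\R^n$ into a connected Riemannian manifold. Then
\[
\diam u(S(x,t))\leq C_1(n)\,\Lambda_{|Du|\chi_{B(x,2r)}}(r)
\]
for all $t$ in a subset of $(r,2r)$ of measure at least $r/2$.
\end{lemma}

\begin{proof}
Let $v$ be a Lipschitz function on a sphere $S$ with surface measure $\sigma$, and let $v_S$ be its mean. For $z\in S$ we have the potential estimate
\[
|v(z)-v_S|\leq C(n)\int_S|\nabla v(y)|\,|y-z|^{2-n}\,d\sigma(y).
\]
Also $\int_A|y-z|^{2-n}d\sigma(y)\leq C(n)\sigma(A)^{1/(n-1)}$ for $A\subset S$. Apply this to the functions $v=\dist(u,p)$, with $p$ in the target. By the layer cake formula, for a.e.\ $t$,
\[
\diam u(S(x,t))\leq C(n)\int_0^\infty\mu_t(\tau)^{1/(n-1)}\,d\tau,
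\]
where $\mu_t(\tau)=\sigma(S(x,t)\cap\{|Du|>\tau\})$. Let $\mu$ be the distribution function of $|Du|$ on $B(x,2r)$. Jensen's inequality and the bound $\mu_t\leq C(n)r^{n-1}$ give
\[
\frac1r\int_r^{2r}\mu_t(\tau)^{1/(n-1)}\,dt\leq C(n)\min\big\{r,(\mu(\tau)/r)^{1/(n-1)}\big\}.
\]
Integrate in $\tau$, and use Lemma~\ref{lem:Lambda}(a) and Chebyshev's inequality.
\end{proof}

\subsection{Collars of full measure}

\begin{lemma}\label{lem:collar}
Let $W_0$ be a compact $m$-manifold, $m\geq1$, each component of which has non-empty boundary. Let $\Gamma\cong\partial W_0\times[0,1)$ be a collar. Then there are an open set $O\supset\partial W_0$ of full measure in $W_0$ and a diffeomorphism $O\to\Gamma$ that is the identity near $\partial W_0$.
\end{lemma}

\begin{proof}
Take a Morse function $h\geq0$ with $h^{-1}(0)=\partial W_0$ that equals the collar coordinate near the boundary. Since $H_0(W_0,\partial W_0)=0$, its critical points of index $0$ can be cancelled without changing $h$ near the boundary \cite[Theorem 8.1]{Milnor}. Choose a metric that is a product near the boundary. The gradient flow of $h$ maps $\partial W_0\times[0,\infty)$ diffeomorphically onto an open set $O$.

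The backward trajectory of a point outside $O$ converges to a critical point. So $W_0\setminus O$ is a finite union of unstable manifolds. These have dimension less than $m$, because all indices are positive. Hence $O$ has full measure. Finally, identify $[0,\infty)$ with $[0,1)$ by a diffeomorphism that is the identity near $0$.
\end{proof}

\end{document}
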